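# A Concentration of Measure Approach to Bayesian Neural Networks of Proportional Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines the log-evidence of a Bayesian neural network with any fixed number of hidden layers, Gaussian weights and a smooth odd activation, when the widths and the number $T$ of inputs diverge proportionally. For every deterministic dataset of bounded norm and every Lipschitz loss, it equals, up to $o(T)$, the value of a variational problem over networks with finitely many non-linear neurons. The same holds for the square loss with concentrated random inputs. The proof turns the concentration of quadratic forms in non-linear features into a central limit theorem that remains valid under changes of measure of size $e^{O(T)}$. For these activations, the result settles the kernel renormalization conjecture. The conjectured one-hidden-layer formula and its predictor are exact when the width is a large enough multiple of $T$, and we find their exact deep counterpart. In general the formula is false, and it fails at every ratio of width to sample size for suitable tasks.

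## 1. Introduction

When the layers of a Bayesian neural network grow wide and the dataset stays fixed, the network becomes a Gaussian process (Neal, 1996; Lee et al., 2018). Its kernel does not depend on the labels, so nothing is learned in the hidden layers. The first regime in which this changes has the widths $n_\ell$ proportional to the number $T$ of inputs. The likelihood then has size $e^{-O(T)}$, and the posterior lives on weights that are exponentially unlikely under the prior. Central limit theorems and the usual random matrix equivalents describe typical weights, so they no longer apply.

Li and Sompolinsky (2021) solved this regime for linear networks. They found that finite width multiplies the kernel by a label-dependent scalar, and suggested the same rule for non-linear networks. Pacelli et al. (2023) derived the rule from a Gaussian equivalence hypothesis motivated by the Breuer–Major theorem. For one hidden layer of width $n$, an odd activation, infinite-width kernel $\bar K$ and noise variance $\gamma$, it predicts that the evidence $Z$ satisfies

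$$
\log Z=-\frac12\min_{q>0}\Big\{y^{\mathsf T}(q\bar K+\gamma I)^{-1}y+\log\det\Big(I+\frac q\gamma\bar K\Big)+n(q-1-\log q)\Big\}+o(T).\tag{1}
$$

It also predicts that the posterior is that of a Gaussian process with kernel $q\bar K$. We call this the *kernel renormalization conjecture*. It has numerical support (Baglioni et al., 2024).

To our knowledge, the rigorous results are restricted to special settings.

- Linear networks are solved exactly (Hanin and Zlokapa, 2023; Bassetti et al., 2025). Weak non-linearities have been treated perturbatively (Hanin and Zlokapa, 2024).
- Large deviation principles are known for a fixed number of inputs (Andreis, Bassetti and Hirsch, 2025).
- The closest work is that of Camilli et al. (2025), who prove a conjecture of Cui, Krzakala and Zdeborová (2023) by linearizing one layer at a time. Their inputs are Gaussian and their labels are generated by a network drawn from the prior. A posterior sample is then itself distributed according to the prior, so atypical weights never arise.
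- Universality results for empirical risk minimization, and studies of their breakdown (Montanari and Saeed, 2022; Yaakoubi et al., 2026), keep the feature map fixed.

Our starting point is the idea of Louart, Liao and Couillet (2018). For deterministic data $X$, the feature vector $\sigma(X^{\mathsf T}w)$ has dependent entries, but it is a Lipschitz image of a Gaussian vector, so its quadratic forms concentrate. They used this to study ridge regression on untrained features. We use the *rate* of this concentration. One quadratic form deviates with probability $e^{-cT}$, so an average over many neurons deviates with probability smaller than $e^{-\lambda T}$ for every $\lambda$. No likelihood of size $e^{-O(T)}$ can move such an average. The error in a Gaussian approximation of a layer is precisely such an average, except for finitely many neurons with very large outgoing weights.

On the theoretical side, this gives a Gaussian approximation at exponential scale (Lemma 1). From it we obtain the evidence at every depth and every width ratio, with no model for the labels (Theorems 1 and 2). On the practical side, we prove (1) and its deep counterpart for wide enough networks (Theorem 3), and we disprove it in general (Theorem 4).

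Several other ingredients are borrowed. The interpolation by Stein kernels follows Chatterjee (2009) and Nourdin, Peccati and Réveillac (2010). Separating large from small coordinates is familiar in large deviations (Augeri, Guionnet and Husson, 2021; Johnston, Kabluchko and Prochno, 2022; Cook, Ducatez and Guionnet, 2023). For typical weights and nearly orthogonal data, the kernel map was linearized by Fan and Wang (2020). Heuristic theories in other scalings already predict non-scalar kernel adaptation (Seroussi, Naveh and Ringel, 2023) and outlying neurons (van Meegen and Sompolinsky, 2025).

Section 2 sets up the model and Section 3 states the main results. Section 4 draws their consequences for the conjecture. The proofs occupy Section 5, and Section 6 lists what remains open. Standard facts are gathered in the appendix.

*Notations:* We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_1$ for the sum of the absolute values of the entries, and $\circ$ for the entrywise product. For a square matrix $\Delta$,

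$$
\|\Delta\|_\square=\max_{\|u\|_\infty,\|v\|_\infty\le1}u^{\mathsf T}\Delta v,\qquad \|\Delta\|_\diamond^2=\sum_i\max_j\Delta_{ij}^2 .
$$

The letters $z,z_j$ denote independent $\mathcal N(0,1)$ variables. Constants $C,c>0$ do not depend on $T$ and may change between lines.

## 2. System Model

Let $X=[x_1,\dots,x_T]\in\mathbb R^{p\times T}$. The network has $L$ hidden layers of widths $n_1,\dots,n_L$ and $n_{L+1}=k$ outputs:

$$
H^0=W^0X,\qquad H^\ell=\frac1{\sqrt{n_\ell}}W^\ell\sigma(H^{\ell-1}),\quad 1\le\ell\le L .
$$

Here $\sigma$ acts entrywise. Under the prior, $W^0\in\mathbb R^{n_1\times p}$ and $W^\ell\in\mathbb R^{n_{\ell+1}\times n_\ell}$ have independent $\mathcal N(0,1)$ entries. For a log-likelihood $\Psi:\mathbb R^{k\times T}\to\mathbb R$, the *evidence* is

$$
Z(\Psi)=\mathbb E\big[e^{\Psi(H^L)}\big],
$$

with the expectation taken over the weights. The *posterior* $\Pi$ is the law of $H^L$ reweighted by $e^\Psi/Z(\Psi)$.

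**Assumption 1 (Function $\sigma$).** The function $\sigma$ is odd and of class $C^3$, its first three derivatives are bounded, and $\mathbb E\sigma(z)^2=1$.

This covers normalized versions of $\tanh$ and $\mathrm{erf}$. We set $\kappa=\mathbb E\sigma'(z)$.

**Assumption 2 (Growth rate).** As $T\to\infty$, $L$ and $k$ are fixed and each $n_\ell/T$ stays in a compact subset of $(0,\infty)$. Moreover, $\|x_i\|=1$ and $\|X\|\le C_X$ for a constant $C_X$.

Let $\mathcal L_M$ be the class of functions $\Psi$ such that

$$
\Psi\le0,\qquad \Psi(0)\ge-MT,\qquad|\Psi(F)-\Psi(F')|\le M\|F-F'\|_1 .
$$

For $M$ large enough, it contains the log-likelihoods of the logistic, cross-entropy, hinge and Huber losses with arbitrary bounded labels. It does not contain that of the square loss,

$$
\Psi(F)=-\frac1{2\gamma}\sum_{i\le T_0}(F_i-y_i)^2,\qquad k=1,\quad\gamma>0 .\tag{2}
$$

In (2), the first $T_0\le T$ inputs are used for training and the others for testing. For this loss, the conditions on $X$ in Assumption 2 are replaced by the following one.

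**Assumption 3 (Concentrated data).** The widths are as in Assumption 2 and $p\ge cT$. The pairs $(x_i,y_i)$ are i.i.d., with $\|x_i\|=1$ and $|y_i|\le C$. The law of $x_i$ is symmetric, and $P(|f(x_i)-\mathbb Ef(x_i)|>t)\le2e^{-cpt^2}$ for every $1$-Lipschitz $f$.

The label may depend on the input in any way.

We shall need several kernels. For $h\sim\mathcal N(0,K)$, let $\Phi(K)=\mathbb E[\sigma(h)\sigma(h)^{\mathsf T}]$. Put $K^0=\bar K^0=X^{\mathsf T}X$ and

$$
K^\ell=\frac1{n_\ell}\sigma(H^{\ell-1})^{\mathsf T}\sigma(H^{\ell-1}),\qquad\bar K^\ell=\Phi(\bar K^{\ell-1}),\qquad R_\ell=\bar K^\ell-\kappa^2\bar K^{\ell-1}.
$$

Given $K^\ell$, the rows of $H^\ell$ are i.i.d. $\mathcal N(0,K^\ell)$. The infinite-width kernels $\bar K^\ell$ have unit diagonal. Their norms are bounded, because $\|\Phi(K)\|\le\|\sigma'\|_\infty^2\|K\|$ by Lemma 6.

By the Hermite expansion of $\sigma$, $R_\ell$ is a combination of the entrywise powers of $\bar K^{\ell-1}$ of orders $3,5,\dots$, with nonnegative coefficients summing to $1-\kappa^2$. Hence $R_\ell$ is nonnegative definite, its diagonal entries equal $1-\kappa^2$, and $|(R_\ell)_{ij}|\le|x_i^{\mathsf T}x_j|^3$.

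Under Assumption 3, a net argument gives $\|X\|\le C_X$ with probability tending to one, and a union bound gives $\max_{i\ne j}|x_i^{\mathsf T}x_j|\to0$ in probability. Since $\sum_j(x_i^{\mathsf T}x_j)^2\le\|X\|^2$, it follows that

$$
\|R_\ell-(1-\kappa^2)I\|\to0\quad\text{in probability}.\tag{3}
$$

## 3. Main Results

### 3.1. Gaussian approximation at exponential scale

The basic estimate concerns one layer whose outgoing weights are all small. It is non-asymptotic.

**Lemma 1 (Exponential central limit theorem).** *Let Assumption 1 hold. Let $K,\Gamma\in\mathbb R^{T\times T}$ be nonnegative definite with norms at most $M$, and let $h_1,\dots,h_n$ be i.i.d. $\mathcal N(0,K)$. Let $a_1,\dots,a_n\in\mathbb R^k$ satisfy $\sum_j\|a_j\|^2\le M$ and $\max_j\|a_j\|\le\varepsilon\le1$. Define*

$$
F=\sum_ja_j\sigma(h_j)^{\mathsf T},\qquad Q=\sum_ja_ja_j^{\mathsf T},
$$

*and let $G\in\mathbb R^{k\times T}$ be centered Gaussian with covariance $Q\otimes\Gamma$. Then, for every $\Psi$ that is $M$-Lipschitz for $\|\cdot\|_1$,*

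$$
\big|\log\mathbb Ee^{\Psi(F)}-\log\mathbb Ee^{\Psi(G)}\big|\le CT\Big(\varepsilon+\frac1T\|\Gamma-\Phi(K)\|_\square\Big)^{1/2},
$$

*where $C$ depends only on $M$, $k$ and $\sigma$.*

The condition on $\max_j\|a_j\|$ cannot be taken for granted under the posterior. A weight of size $\sqrt n$ has prior probability $e^{-O(n)}$, which the likelihood can compensate. Neurons carrying such weights must be kept as they are.

### 3.2. Asymptotic equivalent for the evidence

A *skeleton* $S$ consists of integers $m_1,\dots,m_L\ge0$ and matrices

$$
A_\ell\in\mathbb R^{k_\ell\times m_\ell},\qquad B_\ell\in\mathbb R^{k_\ell\times k_\ell},\qquad\text{where }k_L=k,\quad k_{\ell-1}=k_\ell+m_\ell .
$$

Each $B_\ell$ is lower triangular with positive diagonal. The *size* of $S$ is $\sum_\ell m_\ell$.

Let $F^0\in\mathbb R^{k_0\times T}$ have rows $\mathcal N(0,K^0)$ and let $\Xi^\ell\in\mathbb R^{k_\ell\times T}$ have rows $\mathcal N(0,R_\ell)$, all independent. Write $U^{\ell-1}$ for the first $k_\ell$ rows of $F^{\ell-1}$ and $V^{\ell-1}$ for its last $m_\ell$ rows, and set

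$$
F^\ell=B_\ell\big(\kappa U^{\ell-1}+\Xi^\ell\big)+A_\ell\,\sigma(V^{\ell-1}).\tag{4}
$$

A skeleton is thus a narrow network with $m_\ell$ non-linear neurons in layer $\ell$, together with noisy linear shortcuts. Its evidence is $Z_S(\Psi)=\mathbb Ee^{\Psi(F^L)}$. Its cost is $I(S)=\sum_\ell n_\ell\,\iota(A_\ell,B_\ell)$, where

$$
\iota(A,B)=\frac12\|A\|_F^2+\frac12\sum_{i>j}B_{ij}^2+\frac12\sum_i\big(B_{ii}^2-1-\log B_{ii}^2\big).
$$

Finally, define

$$
\mathcal F_m(\Psi)=\sup\big\{\log Z_S(\Psi)-I(S):\ S\text{ has size at most }m\big\}.
$$

The number of variables in this supremum does not depend on $T$.

**Theorem 1 (Asymptotic equivalent for the evidence).** *Let Assumptions 1–2 hold. For all $M,\delta>0$ there exists $m_0$ such that, for every fixed $m\ge m_0$,*

$$
\limsup_{T\to\infty}\ \sup_{\Psi\in\mathcal L_M}\frac1T\big|\log Z(\Psi)-\mathcal F_m(\Psi)\big|\le\delta ,
$$

*uniformly over the admissible $X$. The same holds if each $R_\ell$ is replaced by a nonnegative definite matrix at distance $o(1)$ in operator norm.*

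In view of (3), whenever Assumption 3 is in force we define skeletons with $(1-\kappa^2)I$ in place of $R_\ell$.

**Theorem 2 (Square loss).** *Let Assumptions 1 and 3 hold and let $\Psi$ be given by (2). For every $\delta>0$ there exists $m_0$ such that, for every fixed $m\ge m_0$,*

$$
P\big(|\log Z(\Psi)-\mathcal F_m(\Psi)|>\delta T\big)\to0 .
$$

## 4. Practical Outcomes

### 4.1. The renormalized kernel

Let $k=1$. A skeleton of size zero is a list of scalars $B_\ell=\sqrt{q_\ell}$. Its output is Gaussian, with covariance

$$
\mathcal K_q=\kappa^{2L}q_1\cdots q_L\,X^{\mathsf T}X+\sum_{\ell=1}^L\kappa^{2(L-\ell)}q_\ell\cdots q_L\,R_\ell .\tag{5}
$$

For the loss (2), we therefore have $\mathcal F_0=\max_q\mathcal A(q)$, where

$$
\mathcal A(q)=-\frac12y^{\mathsf T}(\mathcal K_q^{\rm tr}+\gamma I)^{-1}y-\frac12\log\det\Big(I+\frac{\mathcal K^{\rm tr}_q}\gamma\Big)-\sum_\ell\frac{n_\ell}2(q_\ell-1-\log q_\ell).
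$$

Here $y=(y_i)_{i\le T_0}$ and $\mathcal K_q^{\rm tr}$ is the training block of $\mathcal K_q$. The maximizers stay in a compact set, so the replacement (3) changes this value by $o(T)$ only. For $L=1$, (5) reads $\mathcal K_q=q\bar K^1$. The conjectured formula (1) is thus the statement that $\log Z=\mathcal F_0+o(T)$.

Let $\Pi_q$ be the posterior associated with the prior $\mathcal N(0,\mathcal K_q)$, and let $W_2$ be the quadratic Wasserstein distance on $\mathbb R^T$.

**Theorem 3 (Kernel renormalization for wide networks).** *Let $k=1$ and let Assumption 1 hold. There exists $\alpha_0>0$, depending only on $\sigma$, $L$ and the constants that bound the data and the loss, such that the following holds when $T\le\alpha_0\min_\ell n_\ell$.*

*(a) Under Assumption 2, let $\Psi(F)=-\sum_i\rho_i(F_i)$, where each $\rho_i\ge0$ is convex and $M$-Lipschitz with $\rho_i(0)\le M$. Then $\log Z(\Psi)=\mathcal F_0(\Psi)+o(T)$.*

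*(b) Under Assumption 3, let $\Psi$ be given by (2). With probability tending to one, $\mathcal A$ has a unique maximizer $q^*$. In probability,*

$$
\frac1T\big(\log Z(\Psi)-\mathcal A(q^*)\big)\to0,\qquad\frac1TW_2^2(\Pi,\Pi_{q^*})\to0 .
$$

These statements hold at fixed ratios $T/n_\ell$ and involve no expansion in them. Part (b) covers training and test outputs jointly. When the two sets have sizes proportional to $T$, the corresponding mean-square errors are therefore those of Gaussian process regression with kernel $\mathcal K_{q^*}$.

For $L\ge2$, (5) is in general not a scalar multiple of $\bar K^L$. For instance, when $L=2$,

$$
\mathcal K_q=q_2\big(\kappa^2q_1\bar K^1+R_2\big),\qquad\text{whereas}\qquad\bar K^2=\kappa^2\bar K^1+R_2 .
$$

The renormalization of a lower layer passes only through the linear part of the activations above it.

### 4.2. Failure of kernel renormalization

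Skeletons of positive size do contribute, already for a target that depends on a single direction.

**Theorem 4 (Counterexamples).** *In the setting of Theorem 2, let $\sigma$ be bounded and strictly increasing, let $x_i$ be uniform on the unit sphere, and let $T_0=T$. Put $u_i=\sqrt p\,e_1^{\mathsf T}x_i$.*

*(a) Let $y_i=g(u_i)$, where $g$ is the $L$-fold composition of $\sigma$, and suppose that $\limsup(p+\sum_\ell n_\ell)/T<1$. There is a constant $C$ such that, for every fixed $\gamma\in(0,1]$, with probability tending to one,*

$$
\log Z-\mathcal F_0\ge\frac12\Big(T-p-\sum_\ell n_\ell\Big)\log\frac1\gamma-CT .
$$

*(b) Let $L=1$, let $\gamma$ and $\lim n_1/T$ be arbitrary positive numbers, and let $y_i=s\,\mathbb E_z\sigma(u_i+z)$. Suppose that $p/T$ has a small enough positive limit. There are $c,C>0$ such that, for every fixed $s\ge1$, with probability tending to one,*

$$
\log Z-\mathcal F_0\ge(cs-C)T .
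$$

By (a), formula (1) fails at low noise once the sample size exceeds the number of input and hidden units by a fixed factor. By (b), no ratio $T/n$ is small enough for all tasks, so $\alpha_0$ in Theorem 3 must depend on the task.

### 4.3. Limiting cases

As the ratios $T/n_\ell$ tend to zero, the cost forces $q^*\to(1,\dots,1)$, and (5) reduces to the infinite-width kernel. For $\sigma(t)=t$, we have $R_\ell=0$, and (5) is the kernel found by Li and Sompolinsky.

For orthonormal inputs, the columns of a skeleton's output are i.i.d., and Theorem 1 becomes explicit at every width. For $L=k=1$ and Lipschitz losses $\rho_i$,

$$
\mathcal F_m=\sup_{q>0,\ a\in\mathbb R^m}\Big\{\sum_i\log\mathbb E\,e^{-\rho_i(\sqrt q z_0+\sum_ja_j\sigma(z_j))}-\frac{n_1}2\big(q-1-\log q+\|a\|^2\big)\Big\}.
$$

Kernel renormalization is the restriction to $a=0$.

## 5. Proof of the Main Results

### 5.1. Concentration results

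We use Lemma 1 of Louart, Liao and Couillet (2018) in the following form, obtained by taking $K^{1/2}$ as data matrix. If $\|K\|\le M$, $h\sim\mathcal N(0,K)$ and $\|P\|\le1$, then

$$
P\big(|\sigma(h)^{\mathsf T}P\sigma(h)-\operatorname{tr}\Phi(K)P|>tT\big)\le Ce^{-cT\min(t,t^2)},\tag{6}
$$

with $C,c$ depending only on $M$ and $\sigma$. The proof of our Lemma 1 uses the same mechanism for bounded features, whose quadratic forms are globally Lipschitz.

**Proof of Lemma 1.** We may assume that $\Psi(0)=0$. Matrices of size $k\times T$ are identified with vectors.

*Smoothing.* Let $\omega$ have i.i.d. entries of density $\frac12e^{-|t|}$. For $0<\eta\le1/(2M)$, put $\psi(F)=\mathbb Ee^{\Psi(F+\eta\omega)}$. Since $\mathbb Ee^{M\eta\|\omega\|_1}=(1-M\eta)^{-kT}$,

$$
|\log\psi-\Psi|\le C\eta T.\tag{7}
$$

Differentiating once on $e^\Psi$ and once on the density of $\omega$ shows that $\psi$ is of class $C^2$, with

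$$
\nabla^2\psi(F)=\eta^{-1}\mathbb E\big[\operatorname{sign}(\omega)\,\nabla\Psi(F+\eta\omega)^{\mathsf T}e^{\Psi(F+\eta\omega)}\big].
$$

Both vectors in this product have bounded entries. Hence, for every matrix $\Delta$,

$$
|\operatorname{tr}(\Delta\nabla^2\psi)|\le\frac M\eta\|\Delta\|_\square\,\psi.\tag{8}
$$

*Interpolation.* Define

$$
\chi_i(u)=\int_0^1\mathbb E\,\sigma'\Big(tu+\sqrt{(1-t^2)K_{ii}}\,z\Big)dt,\qquad\chi(h)=(\chi_i(h_i))_{i\le T}.
$$

The functions $\chi_i$ are uniformly bounded and Lipschitz. As $\mathbb E\sigma(h_j)=0$, Lemma 6(ii), applied to each $h_j$, gives $\mathbb E[Ff(F)]=\mathbb E[\tau\nabla f(F)]$ for $C^1$ functions $f$ of at most exponential growth, where

$$
\tau=\sum_ja_ja_j^{\mathsf T}\otimes\big[\operatorname{diag}(\chi(h_j))\,K\,\operatorname{diag}(\sigma'(h_j))\big].
$$

Taking $f$ linear shows that $\mathbb E\tau=Q\otimes\Phi(K)$. Let $F_s=\sqrt sF+\sqrt{1-s}\,G$, with $G$ independent of the $h_j$. Then

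$$
\frac d{ds}\mathbb E\psi(F_s)=\frac12\mathbb E\operatorname{tr}\big[(\tau-Q\otimes\Gamma)\nabla^2\psi(F_s)\big].
$$

Put $Y=\|\tau-\mathbb E\tau\|_\square$, and let $\langle\cdot\rangle_s$ be the expectation reweighted by $\psi(F_s)$. By (8),

$$
\Big|\frac d{ds}\log\mathbb E\psi(F_s)\Big|\le\frac C\eta\big(\langle Y\rangle_s+\|\Gamma-\Phi(K)\|_\square\big).\tag{9}
$$

*Concentration of the quadratic forms.* For $u,v\in\{-1,1\}^{k\times T}$, the bilinear form of $\tau$ at $(u,v)$ equals

$$
\sum_j\big((u^{\mathsf T}a_j)\circ\chi(h_j)\big)^{\mathsf T}K\big((v^{\mathsf T}a_j)\circ\sigma'(h_j)\big).
$$

The $j$-th term is a $C\|a_j\|^2\sqrt T$-Lipschitz function of $h_j$. Since $\sum_j\|a_j\|^4\le M\varepsilon^2$, the sum is $C\varepsilon\sqrt T$-Lipschitz. Lemma 6(i), summed over the $4^{kT}$ pairs $(u,v)$, yields

$$
\mathbb Ee^{Y/\varepsilon}\le e^{CT}.
$$

In the same way, each $\operatorname{tr}(u^{\mathsf T}F_s)$ is centered and $C\sqrt T$-Lipschitz, so $\mathbb Ee^{2M\|F_s\|_1}\le e^{CT}$. With (7) and Jensen's inequality, this gives $\mathbb E\psi(F_s)^2\le e^{CT}$ and $\mathbb E\psi(F_s)\ge e^{-CT}$. Therefore

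$$
e^{\langle Y\rangle_s/(2\varepsilon)}\le\big\langle e^{Y/(2\varepsilon)}\big\rangle_s\le\frac{(\mathbb Ee^{Y/\varepsilon})^{1/2}(\mathbb E\psi(F_s)^2)^{1/2}}{\mathbb E\psi(F_s)}\le e^{CT},
$$

that is, $\langle Y\rangle_s\le C\varepsilon T$.

Let $\theta=\varepsilon+\|\Gamma-\Phi(K)\|_\square/T$, which is bounded. By (7) and (9), the difference to be estimated is at most $C(\eta+\theta/\eta)T$. We conclude by taking $\eta=\min(\sqrt\theta,1/(2M))$. ∎

The next lemma shows that the non-linear part $N(K)=\Phi(K)-\kappa^2K$ of the kernel map is insensitive to entrywise small perturbations.

**Lemma 2 (Linearization of $\Phi$).** *Let $K,\bar K$ be nonnegative definite with norms at most $M$, and let $\bar K$ have unit diagonal. With $\Delta=K-\bar K$,*

$$
\|\Phi(K)-\Phi(\bar K)\|_\diamond\le C\|\Delta\|_\diamond,\qquad\|N(K)-N(\bar K)\|_\square\le C\sqrt T\|\Delta\|_\diamond .
$$

**Proof.** Let $K_s=\bar K+s\Delta$ and $h\sim\mathcal N(0,K_s)$. Gaussian differentiation gives

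$$
\frac d{ds}\Phi(K_s)=\Delta\circ\mathbb E[\sigma'(h)\sigma'(h)^{\mathsf T}]+\frac12(D\Theta+\Theta^{\mathsf T}D),
$$

where $D=\operatorname{diag}(\Delta_{ii})$ and $\Theta=\mathbb E[\sigma''(h)\sigma(h)^{\mathsf T}]$. The functions $\sigma$ and $\sigma''$ are odd and Lipschitz, so $\|\Theta\|\le C$ by Lemma 6(i). As $\|D\|_F\le\|\Delta\|_\diamond$,

$$
\|D\Theta\|_F\le C\|\Delta\|_\diamond,\qquad\|D\Theta\|_\square\le C\sqrt T\|\Delta\|_\diamond .
$$

The first claim follows, since $\sigma'$ is bounded and $\|\cdot\|_\diamond\le\|\cdot\|_F$.

For the second claim, write $\mathbb E[\sigma'(h_i)\sigma'(h_j)]=\kappa_i\kappa_j+\Omega_{ij}$ with $\kappa_i=\mathbb E\sigma'(h_i)$. Since $\sigma'''$ is bounded, $|\kappa_i-\kappa|\le C|\Delta_{ii}|$. Together with $\|\Delta\|\le2M$, this gives

$$
\big\|\big(\Delta_{ij}(\kappa_i\kappa_j-\kappa^2)\big)_{i,j}\big\|_\square\le C\sqrt T\|\Delta\|_\diamond .
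$$

Applying Lemma 6(ii) twice, and using that $\sigma''$ is odd, gives $|\Omega_{ij}|\le C(K_s)_{ij}^2$. Hence

$$
\sum_{i,j}|\Delta_{ij}\Omega_{ij}|\le CM^2\sum_i\max_j|\Delta_{ij}|\le C\sqrt T\|\Delta\|_\diamond .
$$

Integrating over $s$ completes the proof. ∎

**Lemma 3 (Rigidity of the kernels).** *Let Assumptions 1–2 hold. For every $\lambda>0$ there exists $M_1$ with the following property. For every $\varepsilon>0$ and all large $T$, with probability at least $1-e^{-\lambda T}$,*

$$
\|K^\ell\|\le M_1\quad\text{and}\quad\|K^\ell-\bar K^\ell\|_\diamond\le\varepsilon\sqrt T\qquad\text{for all }\ell\le L .
$$

**Proof.** We argue by induction on $\ell$, conditionally on a matrix $K^{\ell-1}$ of bounded norm. For unit vectors $u,v$, the variable $v^{\mathsf T}\sigma(H^{\ell-1})u$ is a centered, $C$-Lipschitz function of $H^{\ell-1}$. Lemma 6(i) and a union bound over $\frac14$-nets, of total cardinality at most $9^{n_\ell+T}$, bound $\|K^\ell\|$ by a constant depending on $\lambda$, with the required probability.

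Let $E=K^\ell-\Phi(K^{\ell-1})$, so that $\|E\|\le M_2$ on this event. Fix $\delta>0$, and suppose that more than $\delta^2T$ rows of $E$ contain an entry of modulus greater than $\delta$. Select one such entry in each of these rows. Let $P$ carry the signs of the selected entries, and zeros elsewhere.

Each column of $E$ has at most $M_2^2/\delta^2$ such entries, and $P^{\mathsf T}P$ is diagonal. Thus $\|P\|\le M_2/\delta$, while $\operatorname{tr}(P^{\mathsf T}E)\ge\delta^3T$.

For a fixed $P$ of this norm, $\operatorname{tr}(P^{\mathsf T}E)$ is an average of $n_\ell$ independent centered quadratic forms. By (6), they have subexponential norm $O(\sqrt T)$. Bernstein's inequality (Vershynin, 2018, Section 2.8) bounds the probability that this average exceeds $\delta^3T$ by $2e^{-cn_\ell\sqrt T}$. There are at most $(2T+1)^T$ matrices $P$, so the union of these events has superexponentially small probability.

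Outside this union, $\|E\|_\diamond^2\le\delta^2(1+M_2^2)T$. The first bound of Lemma 2 completes the induction. ∎

### 5.2. Asymptotic equivalents

#### 5.2.1. Removing one layer

For $A\in\mathbb R^{k\times m}$ and $B\in\mathbb R^{k\times k}$, define a function on $\mathbb R^{(k+m)\times T}$ by

$$
\Psi_{A,B}(U,V)=\log\mathbb E_{\Xi^L}\exp\Psi\big(B(\kappa U+\Xi^L)+A\sigma(V)\big).
$$

If $\Psi\in\mathcal L_M$ and $\iota(A,B)\le r$, then $\Psi_{A,B}\in\mathcal L_{M'}$, where $M'$ depends on $M$, $m$ and $r$ but not on $T$. The lower bound at zero follows from Jensen's inequality.

Let $Z'$ denote the evidence of the network with hidden widths $n_1,\dots,n_{L-1}$ and as many outputs as $(U,V)$ has rows. Put

$$
\mathcal P_{m,r}(\Psi)=\sup\big\{\log Z'(\Psi_{A,B})-n_L\iota(A,B)\big\},
$$

where $A$ has at most $m$ columns and $\iota(A,B)\le r$.

**Proposition 1.** *Uniformly over $\Psi\in\mathcal L_M$:*

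*(a) for all fixed $m,r$, $\ \log Z(\Psi)\ge\mathcal P_{m,r}(\Psi)-o(T)$;*

*(b) for every $\delta>0$ there exist $m,r$ such that $\log Z(\Psi)\le\mathcal P_{m,r}(\Psi)+\delta T$ for all large $T$.*

**Proof.** Write $n=n_L$ and $K=K^{L-1}$. Let $a_j$ be the columns of $W^L/\sqrt n$ and $h_j^{\mathsf T}$ the rows of $H^{L-1}$. For $J\subset\{1,\dots,n\}$, let $A=(a_j)_{j\in J}$, let $V=(h_j^{\mathsf T})_{j\in J}$, and let $B$ be the Cholesky factor of $\sum_{j\notin J}a_ja_j^{\mathsf T}$. Then

$$
H^L=A\sigma(V)+\sum_{j\notin J}a_j\sigma(h_j)^{\mathsf T}.
$$

Given $K$, let $U$ have $k$ further independent $\mathcal N(0,K)$ rows. Set $Y(A,B)=\mathbb E[e^{\Psi_{A,B}(U,V)}\mid K]$. Thus $Y\le1$ and, for fixed $A$ and $B$, $\mathbb EY(A,B)=Z'(\Psi_{A,B})$.

Let $\mathcal E$ be the event that $K$ satisfies the bounds of Lemma 3, with parameters $\lambda,M_1,\varepsilon$.  We are free to increase $M_1$. Suppose that $\mathcal E$ holds, that $\sum_j\|a_j\|^2\le M_1$, and that $\|a_j\|\le\varepsilon$ for $j\notin J$. By Lemma 2, the matrix $\Gamma=\kappa^2K+R_L$ satisfies

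$$
\|\Gamma-\Phi(K)\|_\square=\|N(\bar K^{L-1})-N(K)\|_\square\le C\varepsilon T .
$$

Changing $R_L$ by $o(1)$ in operator norm adds only $o(T)$ here. Moreover, given $K$, the matrix $B(\kappa U+\Xi^L)$ is Gaussian with covariance $BB^{\mathsf T}\otimes\Gamma$. Lemma 1, applied conditionally on $V$ to $\Psi(\cdot+A\sigma(V))$, therefore gives

$$
\big|\log\mathbb E[e^{\Psi(H^L)}\mid K,W^L]-\log Y(A,B)\big|\le C\sqrt\varepsilon\,T.\tag{10}
$$

The constant depends on $M_1$, but not on $\varepsilon$ or $J$.

*Proof of (b).* The entries of $H^L$ have second moments at most $\|\sigma'\|_\infty^{2L}$. By Jensen's inequality, $Z(\Psi)\ge e^{-C_0T}$. Take $\lambda=C_0+1$. Since $\Psi\le0$, events of probability $O(e^{-\lambda T})$ contribute a vanishing fraction of $Z(\Psi)$. For $M_1$ large, we may thus assume that $\mathcal E$ holds and that $\sum_j\|a_j\|^2\le M_1$.

Choose $J=\{j:\|a_j\|>\varepsilon\}$. This set has at most $m=\lceil M_1/\varepsilon^2\rceil$ elements, so it takes $n^{O(1)}$ values. By Lemma 8(ii), we may also assume that $\iota(A,B)\le r$ for a large constant $r$. For each value of $J$, we apply (10) and integrate against the density of Lemma 8(i). This yields

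$$
\log Z(\Psi)\le\mathcal P_{m,r}(\Psi)+C\sqrt\varepsilon\,T+O(\log T),
$$

and it remains to take $\varepsilon$ small.

*Proof of (a).* Fix $(A_0,B_0)$ in the range of the supremum. By Jensen's inequality, $Z'(\Psi_{A_0,B_0})\ge e^{-C_1T}$. With $\lambda=C_1+1$, we get

$$
\mathbb E[Y(A_0,B_0)1_{\mathcal E}]\ge\tfrac12Z'(\Psi_{A_0,B_0}).
$$

Let $J$ consist of the first indices, as many as $A_0$ has columns. Consider the event that $(A,B)$ is within distance $\varepsilon$ of $(A_0,B_0)$ and that $\|a_j\|\le\varepsilon$ for $j\notin J$. It is independent of $K$. By Lemma 8, its probability is at least

$$
\exp\big(-n\iota(A_0,B_0)-C\varepsilon n-O(\log n)\big).
$$

On its intersection with $\mathcal E$, Lemma 7, applied to $(U,V,\Xi^L)$ given $K$, shows that $|\log Y(A,B)-\log Y(A_0,B_0)|\le C\varepsilon T$. Together with (10), this gives

$$
\log Z(\Psi)\ge\log Z'(\Psi_{A_0,B_0})-n\iota(A_0,B_0)-C\sqrt\varepsilon\,T-O(\log T).
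$$

The bound is uniform in $(A_0,B_0)$, and $\varepsilon$ is arbitrary. ∎

#### 5.2.2. Proof of Theorem 1

We prove two statements by induction on $L$, for all $k$ and $M$ simultaneously:

- for each $m$, $\ \log Z\ge\mathcal F_m-o(T)$;
- for each $\delta$, there is an $m$ such that $\log Z\le\mathcal F_m+\delta T$ for large $T$.

They imply the theorem because $\mathcal F_m$ increases with $m$. For $L=0$, $H^0$ and $F^0$ have the same law.

If $S$ is obtained by placing $(A,B)$ on top of a skeleton $S'$ of depth $L-1$, then

$$
Z_S(\Psi)=Z_{S'}(\Psi_{A,B}),\qquad I(S)=I(S')+n_L\iota(A,B).
$$

For the upper bound, apply Proposition 1(b). Then apply the induction hypothesis to $\Psi_{A,B}\in\mathcal L_{M'}$, for each of the finitely many possible numbers of outputs.

For the lower bound, a skeleton with $I(S)>C_0T$ has value below $-C_0T\le\log Z$. Every other skeleton has bounded $\iota(A_L,B_L)$, so Proposition 1(a) and the induction hypothesis apply.

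All the estimates depend on $X$ only through $C_X$. ∎

#### 5.2.3. Proof of Theorem 2

For $D\ge1$, let $\Psi^D$ be obtained from (2) by replacing $u^2$ with the Huber function $u^2-(|u|-D)_+^2$. Then $\Psi\le\Psi^D$, and $\Psi^D\in\mathcal L_{M}$ for some $M$ depending on $D$.

**Lemma 4 (Truncation).** *Let Assumptions 1 and 3 hold. Let $Z_\bullet$ be the evidence of the network, or that of a fixed skeleton with $\sum_\ell\iota(A_\ell,B_\ell)\le r$. Then*

$$
0\le\log Z_\bullet(\Psi^D)-\log Z_\bullet(\Psi)\le CT/D^2+o_P(T).
$$

*Moreover, for large $T$, the posterior mean of each $F_i^4$ has expectation at most $C$. The constant $C$ may depend on $r$, but not on $D$ or on the size of the skeleton.*

**Proof.** Consider either loss. Let $\langle\cdot\rangle$ be the posterior on the weights, and $\langle\cdot\rangle_{-i}$ the posterior with the $i$-th term of the loss removed. The latter does not depend on $(x_i,y_i)$. The prior second moments of the outputs are bounded, so by Jensen's inequality its density is at most $e^{CT}$.

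The output of the network is an odd function $f$ of the input, with Lipschitz constant at most $\sqrt p\,\Lambda$, where

$$
\Lambda=\|\sigma'\|_\infty^L\,\frac{\|W^0\|}{\sqrt p}\prod_{\ell=1}^L\frac{\|W^\ell\|}{\sqrt{n_\ell}} .
$$

Assumption 3 gives $\mathbb E_xf(x)=0$ and $\mathbb E_xf(x)^4\le C\Lambda^4$. Each normalized norm in $\Lambda$ exceeds $C+t$ with prior probability at most $e^{-cTt^2}$. Hence $\langle\Lambda^4\rangle_{-i}\le C$. With $d_i=|F_i-y_i|$, we obtain

$$
\mathbb E\langle d_i^4\rangle_{-i}\le C.\tag{11}
$$

For a skeleton, $F_i=f_S(Wx_i,\xi_i)$, where $W\in\mathbb R^{k_0\times p}$ is standard Gaussian and $\xi_i$ collects the $i$-th columns of the white noises. The map $f_S$ is odd. Its Lipschitz constant is bounded in terms of $r$, because $\|A_\ell\|$ and $\|B_\ell\|$ are. Under $\langle\cdot\rangle_{-i}$, the vector $\xi_i$ keeps its prior law and is independent of $W$. Concentration in $\xi_i$, and then in $x_i$, bounds the fourth moment by $C(1+\|W\|^4/p^2)$. Thus (11) holds again as soon as $p\ge k_0$.

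Now $\langle\cdot\rangle$ is obtained from $\langle\cdot\rangle_{-i}$ by reweighting with a nonincreasing function of $d_i$. By Chebyshev's association inequality, $\langle d_i^4\rangle\le\langle d_i^4\rangle_{-i}$. This proves the moment bound.

Jensen's inequality under the Huber posterior gives

$$
\log Z_\bullet(\Psi^D)-\log Z_\bullet(\Psi)\le\langle\Psi^D-\Psi\rangle\le\frac1{2\gamma D^2}\sum_i\langle d_i^4\rangle ,
$$

so the left-hand side has expectation at most $CT/D^2$. Finally, removing the $i$-th term changes either log-evidence by at most $\langle d_i^2\rangle_{-i}/(2\gamma)$. By (11) and the Efron–Stein inequality, both have variance $O(T)$. ∎

The skeleton of size zero with all $B_\ell=1$ has value at least $-CT$. The supremum defining $\mathcal F_m(\Psi^D)$ may therefore be restricted to $\sum_\ell\iota(A_\ell,B_\ell)\le r$, with $r$ independent of $D$ and $m$.

For fixed $D$ and $m$, this set is compact, and by Lemma 7 the function $T^{-1}(\log Z_S(\Psi^D)-I(S))$ is uniformly Lipschitz on it when $\|X\|\le C_X$. Applying Lemma 4 on arbitrarily fine finite nets gives

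$$
0\le\mathcal F_m(\Psi^D)-\mathcal F_m(\Psi)\le CT/D^2+o_P(T).
$$

Theorem 2 follows from this bound, Lemma 4 for the network, and Theorem 1 for $\Psi^D$, by choosing first $D$ and then $m_0$ large. ∎

### 5.3. Proof of Theorem 3

Let $d(F,F')=\sum_i\min(1,|F_i-F_i'|)$. Let $\mathcal D$ be the set of functions $\phi$ that vanish at zero and are $1$-Lipschitz for $d$. They satisfy $|\phi|\le T$ and are $\sqrt T$-Lipschitz for the Euclidean norm.

**Lemma 5 (No large neurons in wide networks).** *Let $k=1$, $\|X\|\le C_X$ and $\Psi(F)=-\sum_i\rho_i(F_i)$. Suppose that each $\rho_i\ge0$ is convex, with $\rho_i(0)\le M$ and $|\rho_i'(u)|\le M(1+|u|)$. There exists $\alpha_0>0$, depending only on $M,C_X,\sigma,L$, such that, if $T\le\alpha_0\min_\ell n_\ell$, then*

$$
\mathcal F_m(\Psi+t\phi)\le\mathcal F_0(\Psi+t\phi)+t^2T\qquad\text{for all }m\ge0,\ t\in[0,1],\ \phi\in\mathcal D .
$$

**Proof.** Constants here depend only on $M,C_X,\sigma,L$. We have $\Psi+t\phi\le T$ and $\mathcal F_0(\Psi+t\phi)\ge-CT$. It therefore suffices to consider skeletons with $I(S)\le CT$. These satisfy $\sum_\ell\iota(A_\ell,B_\ell)\le C\alpha_0\le1$, so all $\|A_\ell\|$ and $\|B_\ell\|$ are bounded.

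Let $S^\flat$ be the skeleton of size zero with coefficients $b_\ell=(B_\ell)_{11}$, and put

$$
\varepsilon^2=\sum_\ell\Big(\|A_\ell\|_F^2+\sum_{i>1}(B_\ell)_{i1}^2\Big)\le C\alpha_0 .
$$

By the definition of $\iota$,

$$
I(S)\ge I(S^\flat)+\frac{\varepsilon^2T}{2\alpha_0}.\tag{12}
$$

Let $\zeta$ collect the first rows of $F^0,\Xi^1,\dots,\Xi^L$, and let $\zeta'$ collect all their other rows. Since each $B_\ell$ is lower triangular, (4) gives $F^L=G+P$. Here $G=G(\zeta)$ is the output of $S^\flat$, and

$$
P=P(\zeta,\zeta')=\sum_\ell\Big(\prod_{j>\ell}\kappa b_j\Big)(A_\ell)_{1\cdot}\,\sigma(V^{\ell-1}).
$$

All the $F^\ell$ are $C$-Lipschitz in $(\zeta,\zeta')$, so $P$ is $C\varepsilon$-Lipschitz. In (4), the first row feeds the other rows only through the entries $(B_\ell)_{i1}$ with $i>1$. By induction, each $V^{\ell-1}$ is thus $C\varepsilon$-Lipschitz in $\zeta$. With $P_0=P(0,\zeta')$, it follows that

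$$
\|P-P_0\|\le C\varepsilon^2\|\zeta\| .
$$

The vector $P_0$ is odd in $\zeta'$, hence centered. Lemma 6(i), applied to each of its entries, gives $\mathbb E\|P_0\|^2\le C\varepsilon^2T$.

Let $v$ be a supergradient of $\Psi$ at $G$, so that $\|v\|\le C(\sqrt T+\|\zeta\|)$. By concavity,

$$
(\Psi+t\phi)(F^L)\le(\Psi+t\phi)(G)+v\cdot P_0+t\sqrt T\|P_0\|+C\varepsilon^2(T+\|\zeta\|^2).
$$

Given $\zeta$, the function $v\cdot P_0+t\sqrt T\|P_0\|$ of $\zeta'$ is $C\varepsilon(\sqrt T+\|\zeta\|)$-Lipschitz, and its mean is at most $Ct\varepsilon T$. Lemma 6(i) then gives

$$
Z_S(\Psi+t\phi)\le e^{C(t\varepsilon+\varepsilon^2)T}\,\mathbb E\Big[e^{(\Psi+t\phi)(G)}e^{C\varepsilon^2\|\zeta\|^2}\Big].
$$

The vector $\zeta$ has dimension $(L+1)T$, and its law reweighted by $e^{(\Psi+t\phi)(G)}$ has density at most $e^{CT}$. For $\alpha_0$ small, Lemma 7 yields

$$
\log Z_S(\Psi+t\phi)\le\log Z_{S^\flat}(\Psi+t\phi)+C(t\varepsilon+\varepsilon^2)T .
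$$

We conclude with (12), because $C(t\varepsilon+\varepsilon^2)-\varepsilon^2/(2\alpha_0)\le t^2$ when $\alpha_0$ is small. ∎

With $t=0$, Lemma 5 and Theorems 1–2 prove part (a) and the formula for $\log Z$ in part (b).

We turn to the posterior, working on the event $\|X\|\le C_X$. For $\alpha_0$ small, all suprema over $q$ below may be restricted to $[\frac12,2]^L$. On this cube, the first two terms of $\mathcal A$ have Hessian $O(T)$, whereas the cost has Hessian at least $T/(8\alpha_0)$. After decreasing $\alpha_0$, the maximizer $q^*$ is therefore unique, and

$$
\mathcal A(q)\le\mathcal A(q^*)-T\|q-q^*\|^2 .\tag{13}
$$

The Gaussian law $\Pi_q$ has a mean that is $C\sqrt T$-Lipschitz in $q$, and a covariance that is $C$-Lipschitz in operator norm. Hence

$$
W_2^2(\Pi_q,\Pi_{q'})\le CT\|q-q'\| .\tag{14}
$$

Write $Z_q$ for the evidence of the prior $\mathcal N(0,\mathcal K_q)$, $\Pi_q^D$ for its Huber posterior, and $\Delta_q=\log Z_q(\Psi^D)-\log Z_q(\Psi)$. By Lemma 4 and a finite net, $\sup_q\Delta_q\le CT/D^2+o_P(T)$.

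The likelihood $e^{\Psi^D}$ is log-concave, so Lemma 6(i) gives

$$
\log\Pi_q^D(e^{\pm t\phi})\le\pm t\,\Pi_q^D(\phi)+Ct^2T .
$$

The relative entropy of $\Pi_q$ with respect to $\Pi_q^D$ is at most $\Delta_q$. The entropy inequality, applied to $-t\phi$, then shows that $t\Pi_q^D(\phi)\le t\Pi_q(\phi)+\Delta_q+Ct^2T$. Consequently,

$$
\log Z_q(\Psi^D+t\phi)\le\log Z_q(\Psi)+t\Pi_q(\phi)+2\Delta_q+Ct^2T .\tag{15}
$$

By Jensen's inequality and $\Psi\le\Psi^D$,

$$
t\Pi(\phi)\le\log Z(\Psi^D+t\phi)-\log Z(\Psi).
$$

We bound the first term by Theorem 1, applied to $\Psi^D+t\phi-T$, then by Lemma 5, whose $\alpha_0$ does not depend on $D$, and finally by (15). Using (13) and (14), we obtain, uniformly in $\phi\in\mathcal D$,

$$
\frac tT\big(\Pi(\phi)-\Pi_{q^*}(\phi)\big)\le\sup_{u\ge0}\big(Ct\sqrt u-u^2\big)+Ct^2+\frac C{D^2}+o_P(1).
$$

The supremum is $O(t^{4/3})$. Letting $D\to\infty$ and then $t\to0$, Kantorovich duality provides a coupling $(F,F')$ of $\Pi$ and $\Pi_{q^*}$ with $\mathbb E\,d(F,F')=o_P(T)$.

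It remains to pass to $W_2$. We have

$$
\|F-F'\|^2\le d(F,F')+\sum_i(F_i-F_i')^21_{\{|F_i-F_i'|>1\}} ,
$$

and the last sum runs over a set of indices of expected size $o_P(T)$. On such a set, $\sum_iF_i^2$ has expectation $o_P(T)$, by the Cauchy–Schwarz inequality and the fourth moments of Lemma 4. The same holds for $F'$: by (14), $\Pi_{q^*}$ is within $\delta\sqrt T$ in $W_2$ of one of finitely many $\Pi_q$ with deterministic $q$, Lemma 4 applies to each of these, and $\delta$ is arbitrary. ∎

### 5.4. Proof of Theorem 4

*An upper bound for kernels.* Here $\mathcal K_q=\mu_qX^{\mathsf T}X+\nu_qI$ with $\mu_q,\nu_q\ge0$. Let $y_\perp$ be the projection of $y$ on the kernel of $X$. Then

$$
\log Z_q(\Psi)\le-\frac{\|y_\perp\|^2}{2(\nu_q+\gamma)}-\frac T2\log\frac{\nu_q+\gamma}\gamma .\tag{16}
$$

Suppose that $y_i=g(u_i)$ with $g$ bounded, Lipschitz and not identically zero. We claim that

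$$
\frac1T\|y_\perp\|^2=\Big(1-\frac pT\Big)\min_\theta\mathbb E\big(g(z)-\theta z\big)^2+o_P(1),\tag{17}
$$

where the minimum is positive because $g$ is not linear.

To see this, write $x_i=\xi_i/\|\xi_i\|$ with $\xi_i$ standard Gaussian. Since $\|\xi_i\|/\sqrt p\to1$ uniformly in $i$, we may replace $X$ by $[\xi_1,\dots,\xi_T]$ and $u_i$ by $e_1^{\mathsf T}\xi_i$. Projecting out the first row leaves the minimum in (17), by the law of large numbers. Given that row, the other rows project onto a uniformly random subspace of dimension $p-1$ in its orthogonal complement. This gives the factor $1-p/T$.

*Proof of (a).* Maximizing (16) over $\nu_q+\gamma>0$ and using (17) gives

$$
\mathcal F_0\le-\frac T2\log\frac1\gamma+CT .
$$

Now take the skeleton with $m_\ell=1$, $B_\ell=\operatorname{diag}(1,\dots,1,\sqrt\gamma)$ and $A_\ell=(0,\dots,0,1)^{\mathsf T}$. Its cost is $\frac12(\gamma-\log\gamma)\sum_\ell n_\ell$. The last row of $F^\ell$ equals $\sigma$ applied to the last row of $F^{\ell-1}$, plus $\sqrt\gamma$ times a Gaussian vector with entries of unit variance.

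The last row of $F^0$ is $w^{\mathsf T}X$ with $w\sim\mathcal N(0,I_p)$. Replace the law of $w$ by $\mathcal N(\sqrt p\,e_1,\gamma I_p)$, which has relative entropy $\frac p2(\gamma-\log\gamma)$. Under the new law, $\mathbb E(F^L_i-y_i)^2\le C\gamma$ because $\sigma$ is Lipschitz. The Gibbs variational inequality gives

$$
\log Z_S-I(S)\ge-\frac12\Big(p+\sum_\ell n_\ell\Big)\log\frac1\gamma-CT .
$$

Theorem 2 transfers this lower bound to $\log Z$.

*Proof of (b).* Let $n=n_1$ and suppose that $p\le T/2$. By (17), $\|y_\perp\|^2\ge2c_0s^2T$ with probability tending to one, where $c_0>0$ depends only on $\sigma$. Since $\nu_q\le q$ and $q-1-\log q\ge q/2-1$, (16) gives

$$
\mathcal F_0\le-\min_{q>0}\Big\{\frac{c_0s^2T}{q+\gamma}+\frac{nq}4\Big\}+\frac n2\le-s\sqrt{c_0nT}+CT .
$$

Now take $B_1=1$ and $m$ neurons with coefficients $s/m$, at a cost $ns^2/(2m)$. Shift the mean of each of their input weight vectors to $\sqrt p\,e_1$, with total relative entropy $mp/2$. Then $F_i^1$ has mean $y_i$ and variance at most $1+\|\sigma\|_\infty^2s^2/m$. With $n'=n+\|\sigma\|_\infty^2T/\gamma$,

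$$
\log Z_S-I(S)\ge-\frac12\Big(mp+\frac{s^2n'}m+\frac T\gamma\Big).
$$

For $m=\lceil s\sqrt{n'/p}\rceil$, which is bounded in $T$, this is at least $-s\sqrt{pn'}-CT$. If $p/T$ is small enough, then $pn'\le c_0nT/4$, and Theorem 2 gives the claim. ∎

## 6. Concluding Remarks

At the scale of the likelihood, a hidden layer of proportional width splits into two parts. The many neurons with small outgoing weights act as a noisy linear map, because the posterior cannot move an average of their quadratic forms. Finitely many other neurons remain non-linear. Kernel renormalization describes the first part exactly and omits the second.

The analysis has three limits. First, oddness of $\sigma$ and the absence of biases keep the features centered. For the rectified linear unit, the kernels have an eigenvalue of order $T$, and our theorems do not apply. Second, the square loss is treated for random concentrated inputs only. For arbitrary $X$, a single output may be of order $\sqrt T$, which the norm $\|\cdot\|_1$ does not detect. Third, for general data, $\mathcal F_m$ still contains the evidence of a narrow non-linear network, for which we have no closed form. Theorems 3 and 4 show that both regimes occur, but we have not located the boundary between them explicitly.

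## Appendix: Intermediary Lemmas

The following facts are classical; see Ledoux (2001).

**Lemma 6 (Gaussian estimates).** *Let $h\sim\mathcal N(0,K)$.*

*(i) If $f$ is $\lambda$-Lipschitz, then $\operatorname{Var}f(h)\le\lambda^2\|K\|$ and $\log\mathbb Ee^{f(h)-\mathbb Ef(h)}\le\lambda^2\|K\|/2$. Both bounds persist if the law of $h$ is reweighted by a log-concave function.*

*(ii) Let $h^t=th+\sqrt{1-t^2}\,h'$, with $h'$ an independent copy of $h$. For $C^1$ functions $f,g$ whose gradients grow at most exponentially,*

$$
\operatorname{Cov}(f(h),g(h))=\int_0^1\mathbb E\big[\nabla f(h^t)^{\mathsf T}K\,\nabla g(h)\big]dt .
$$

**Lemma 7 (Moments after reweighting).** *Let $\zeta$ be a centered Gaussian vector of dimension at most $MT$, whose covariance has norm at most $M$. Let $\langle\cdot\rangle$ have density at most $e^{MT}$ with respect to its law. Then $\langle\|\zeta\|^2\rangle\le CT$, and*

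$$
\log\big\langle e^{\theta\|\zeta\|^2}\big\rangle\le C\theta T\qquad\text{for }0\le\theta\le1/(4M).
$$

*If $f_1,f_2\le0$ satisfy $\mathbb Ef_j(\zeta)\ge-MT$ and $|f_1-f_2|\le\delta\sqrt T\|\zeta\|$, then*

$$
\big|\log\mathbb Ee^{f_1(\zeta)}-\log\mathbb Ee^{f_2(\zeta)}\big|\le C\delta T .
$$

*The constant $C$ depends only on $M$.*

**Proof.** We have $\mathbb Ee^{\|\zeta\|^2/(4M)}\le2^{MT/2}$, and Jensen's inequality gives the first two bounds. Reweighting by $e^{f_1}$ produces a density at most $e^{MT}$, under which

$$
\log\mathbb Ee^{f_1}-\log\mathbb Ee^{f_2}\le\langle f_1-f_2\rangle\le C\delta T .
$$

The reverse inequality follows by symmetry. ∎

**Lemma 8 (Outgoing weights).** *Fix $k,m,r$, and let $a_1,\dots,a_n$ be i.i.d. $\mathcal N(0,I_k/n)$. Let $A=[a_1,\dots,a_m]$, and let $B$ be the Cholesky factor of $\sum_{j>m}a_ja_j^{\mathsf T}$.*

*(i) On the compact set $\{\iota\le r\}$, the density of $(A,B)$ is $\exp(-n\iota(A,B)+O(\log n))$.*

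*(ii) $P(\iota(A,B)>r)\le\exp(-nr/2+O(\log n))$.*

*(iii) Given $(A,B)$, $\max_{j>m}\|a_j\|\to0$ in probability, uniformly on $\{\iota\le r\}$.*

**Proof.** By the Bartlett decomposition (Muirhead, 1982), the entries of $B$ are independent, with $nB_{ii}^2\sim\chi^2_{n-m-i+1}$ and $\sqrt nB_{ij}\sim\mathcal N(0,1)$ for $i>j$. By Stirling's formula, the density of $(A,B)$ is

$$
e^{O(\log n)}e^{-n\iota(A,B)}\prod_iB_{ii}^{-m-i}.
$$

This gives (i). It also gives $\mathbb Ee^{n\iota/2}\le e^{O(\log n)}$, hence (ii). Finally, $[a_{m+1},\dots,a_n]=BO$, where $O$ is independent of $(A,B)$ and uniform among matrices with orthonormal rows. The largest entry of $O$ tends to zero in probability, which proves (iii). ∎
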